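\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\Bbbk}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}
\title{The Partition Complex: one parameter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every variable acts null-homotopically on the partition complex of a simplicial complex. This observation removes the Koszul complexes and double complexes from the work of Adiprasito and Yashfe on face rings. We obtain
\begin{enumerate}
\item a half-page proof of their partition of unity theorem, for relative complexes and in all degrees;
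\item as short consequences, the sufficiency of Reisner's criterion, Schenzel's formula, and Poincar\'e duality for manifolds;
\item a short proof of their subdivision theorem, which, like theirs, takes the Hard Lefschetz theorem for spheres as its input.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Since Hochster, Reisner and Stanley, one counts the faces of a simplicial complex by dividing its face ring by linear forms and looking at what is left. Adiprasito and Yashfe \cite{AY} rebuilt this theory around one question: how much of the quotient can be seen on the stars of the faces? Their answer, which goes back to \cite{AHL}, is the \emph{partition of unity theorem}. The other main results of \cite{AY} come from this theorem or from variations on its proof.

A geometer who hears this name will expect a particular argument: multiply a local section by a bump function, extend it by zero, and obtain a chain homotopy. Our purpose is to show that this argument works. The variable $x_v$ is a bump function for the star of the vertex $v$. The variables do not sum to one, but it is enough that every linear parameter is a combination of them.

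\subsection{Overview}

The proof in \cite{AY} tensors the partition complex with a Koszul complex, regrades the result, and computes its total homology in two ways, using truncations and mapping cones. Baggio's earlier proof of Reisner's theorem \cite{Baggio} likewise uses a Koszul complex, together with two spectral sequences. The classical route goes through local cohomology \cite{Reisner,Schenzel,NS1}; see \cite{AS} for relative complexes.

We use the partition complex alone. In Section~\ref{sec:complex} we write down the homotopy. In Section~\ref{sec:pou} we divide by the parameters one at a time. The homotopy breaks each long exact sequence into short ones, and the theorem becomes Pascal's rule. The same step computes the kernel of each parameter, which gives the theorems of Reisner and Schenzel in Section~\ref{sec:RS}. Poincar\'e duality follows in Section~\ref{sec:PD}, and the subdivision theorem in Section~\ref{sec:subdivisions}. No result of \cite{AY} is assumed. We do not revisit the application to K\"uhnel's problem, whose deduction in \cite{AY} is already short.

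Several ideas are borrowed. The homotopy is modelled on the one for the \v{C}ech--de Rham complex \cite[\S8]{BT}, and the identity behind it is the one that \cite{AY} applies to the Koszul complex. Dividing by one parameter at a time is a familiar way to handle the local cohomology of Buchsbaum modules \cite{Schenzel,NS1}. Our contribution is to run this induction on the partition complex, where the required annihilation is a one-line computation. Poincar\'e duality for manifolds is due to Novik and Swartz \cite{NS2}, and we follow them and \cite{AY} in passing to vertex links. For barycentric subdivisions, Lefschetz theorems were proved by Kubitzke and Nevo \cite{KN} and by Murai and Yanagawa \cite[\S6]{MY}. From the latter, who build on Karu \cite{Karu}, we take the idea of proving the statement for all modules that come from sheaves on the poset of cells.

\section{Preliminaries}

\subsection{Simplicial complexes and face rings}

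Fix an infinite field $\K$ and a finite set $V$, and let $R=\K[x_v\mid v\in V]$. Write $x_\tau=\prod_{v\in\tau}x_v$. A \emph{relative complex} $\Psi=(\Delta,\Gamma)$ is a pair of simplicial complexes $\Gamma\subset\Delta$ on $V$, and its faces are the elements of $\Delta\setminus\Gamma$. Its \emph{face module} $\K[\Psi]=I_\Gamma/I_\Delta$ is the quotient of the two non-face ideals. It has a basis of monomials $x^a$ with $\supp a\in\Psi$, and Krull dimension $\dim\Psi+1$. For void $\Gamma$ it is the face ring $\K[\Delta]$.

Stars and links are taken in both members of the pair. Thus $\rho\in\st_\tau\Psi$ if and only if $\rho\cup\tau\in\Psi$, and
\begin{equation}\label{eq:star}
\K[\st_\tau\Psi]=\K[\lk_\tau\Psi]\otimes\K[x_v\mid v\in\tau].
\end{equation}
Cohomology has coefficients in $\K$ and treats $\emptyset$ as a face of dimension $-1$, so it is reduced when $\Gamma$ is void. We put $b_i(\Psi)=\dim H^i(\Psi)$.

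\subsection{Cohen--Macaulay modules}

Modules are finitely generated and graded over $R$. A sequence $\theta_1,\dots,\theta_r$ is \emph{regular} on $M$ if each $\theta_s$ acts injectively on $M/\langle\theta_1,\dots,\theta_{s-1}\rangle$. If $M$ has Krull dimension $m$, its quotient by $m$ generic linear forms is finite-dimensional. It is \emph{Cohen--Macaulay} if one, or equivalently every, sequence of $m$ linear forms with finite-dimensional quotient is regular \cite[\S2.1]{BH}. We count the zero module as Cohen--Macaulay of every dimension.

A relative complex $\Psi$ is \emph{Buchsbaum} if it is pure and $\K[\st_\tau\Psi]$ is Cohen--Macaulay for all $\tau\neq\emptyset$. If $\dim\Psi=d$, then $d+1$ generic linear forms are regular on all of these modules.

\section{The Partition Complex}\label{sec:complex}

Let $E$ be the exterior algebra over $R$ on generators $e_v$, $v\in V$. After ordering $V$, it has a $\K$-basis of monomials $x^ae_\tau$ with $\tau\subset V$. Such a monomial has \emph{degree} $\deg x^a$, \emph{position} $|\tau|-1$, and \emph{support} $\supp a\cup\tau$.

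Let $\delta$ be left multiplication by $\sum_w e_w$. Let $\iota_v$ be the $R$-linear antiderivation with $\iota_v(e_v)=1$ and $\iota_v(e_w)=0$ for $w\ne v$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\delta\iota_v+\iota_v\delta=\mathrm{id}_E.
\end{equation}

\begin{defn}
Let $E_\Delta\subset E$ be the ideal spanned by the monomials whose support is not in $\Delta$. The \emph{partition complex} of $\Psi=(\Delta,\Gamma)$ is $P^\ast=E_\Gamma/E_\Delta$, with differential $\delta$.
\end{defn}

The coefficients of $e_\tau$ in $P^\ast$ form the module $\K[\st_\tau\Psi]$. So this is the complex of \cite{AY},
\[
0\to\K[\Psi]\to\bigoplus_{|\tau|=1}\K[\st_\tau\Psi]\to\bigoplus_{|\tau|=2}\K[\st_\tau\Psi]\to\cdots,
\]
with $P^{-1}=\K[\Psi]$ and with signed restrictions as maps.

\begin{lem}\label{lem:homotopy}
\begin{enumerate}
\item For every linear form $\theta$ there is an $R$-linear map $h\colon P^\ast\to P^{\ast-1}$ with $\delta h+h\delta=\theta$.
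\item $H^i(P^\ast)$ equals $H^i(\Psi)$ in degree zero and vanishes in all other degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $x_v\iota_v$ trades a factor $e_v$ for a factor $x_v$. It thus sends each monomial to zero or, up to sign, to a monomial with the same support. Hence it preserves $E_\Gamma$ and $E_\Delta$, and acts on $P^\ast$. For $\theta=\sum c_vx_v$, take $h=\sum c_vx_v\iota_v$ and use \eqref{eq:leibniz}.

(2) The complex $P^\ast$ is a direct sum over the exponents $a$. The summand with $a=0$ is the cochain complex of $\Psi$. If $a\neq0$, pick $v\in\supp a$. On the monomials $x^ae_\tau$ the operator $\iota_v$ itself preserves supports, so \eqref{eq:leibniz} shows that this summand is exact.
\end{proof}

\section{Partition of Unity}\label{sec:pou}

\begin{thm}[Partition of unity]\label{thm:pou}
Let $\Psi$ be a relative complex, and let $\Theta=(\theta_1,\dots,\theta_r)$ be a sequence of linear forms that is regular on $\K[\st_\tau\Psi]$ for every $\tau\neq\emptyset$. Then, for all $i\ge-1$ and all $j$,
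\[
\dim H^i(P^\ast/\langle\Theta\rangle)_j=\binom rj\,b_{i+j}(\Psi).
\]
\end{thm}

The theorem of \cite{AY} is the case where $\Psi$ is Buchsbaum of dimension $d$, $r=d+1$, and $\Theta$ is generic.

\begin{proof}
We use induction on $r$. The case $r=0$ is Lemma~\ref{lem:homotopy}(2). For $r>0$, put $Q=P^\ast/\langle\theta_1,\dots,\theta_{r-1}\rangle$ and $\theta=\theta_r$. We know two things about $\theta$. By hypothesis, it is injective on $Q^i$ for $i\ge0$. It also annihilates $H^\ast(Q)$, because the homotopy of Lemma~\ref{lem:homotopy}(1) is $R$-linear and so descends to $Q$.

Let $\alpha\in Q^{-1}$. If $\theta\alpha=0$, then $\theta\,\delta\alpha=0$, so $\delta\alpha=0$ by the first fact. If $\delta\alpha=0$, then $\theta\alpha=0$ by the second. Hence
\begin{equation}\label{eq:kernel}
\ker(\theta\colon Q\to Q)=H^{-1}(Q)\subset Q^{-1}.
\end{equation}
So the subcomplex $\theta Q$ is a copy of $Q/H^{-1}(Q)$, with degrees raised by one. Consequently $H^{-1}(\theta Q)=0$, and for $i\geq0$ multiplication by $\theta$ is an isomorphism $H^i(Q)_{j-1}\to H^i(\theta Q)_j$.

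In particular, every class in $H^i(\theta Q)$ is represented by $\theta$ times a cycle of $Q$, and so maps to zero in $H^i(Q)$. The long exact sequence of $0\to\theta Q\to Q\to Q/\theta Q\to0$ therefore breaks into the pieces
\[
0\to H^i(Q)_j\to H^i(Q/\theta Q)_j\to H^{i+1}(Q)_{j-1}\to0\qquad(i\ge-1).
\]
By induction, the middle term has dimension
\[
\binom{r-1}{j}b_{i+j}(\Psi)+\binom{r-1}{j-1}b_{i+j}(\Psi)=\binom rj b_{i+j}(\Psi).\qedhere
\]
\end{proof}

\section{Reisner's Theorem \& Schenzel's Formula}\label{sec:RS}

Keep the hypothesis of Theorem~\ref{thm:pou}. For $1\le s\le r$, the theorem and \eqref{eq:kernel} give
\begin{equation}\label{eq:count}
\dim\ker\bigl(\theta_s\text{ on }\K[\Psi]/\langle\theta_1,\dots,\theta_{s-1}\rangle\bigr)_j=\binom{s-1}{j}b_{j-1}(\Psi).
\end{equation}
Both results of this section can be read off from this count.

\begin{cor}[Reisner]\label{cor:reisner}
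Suppose that $\dim\Psi\le d$, and that $H^i(\lk_\tau\Psi)=0$ for all $\tau\in\Delta$ and all $i<d-|\tau|$. Then $\K[\Psi]$ is Cohen--Macaulay of Krull dimension $d+1$.
\end{cor}

\begin{proof}
We use induction on $d$, the case $d<0$ being trivial. For $\tau\ne\emptyset$, the link of $\tau$ satisfies the hypothesis with $d-|\tau|$ in place of $d$. By \eqref{eq:star}, $\K[\st_\tau\Psi]$ is Cohen--Macaulay of Krull dimension $d+1$. So \eqref{eq:count} applies to $d+1$ generic forms. Its right side is zero, since the Betti number vanishes for $j\le d$ and the binomial coefficient vanishes for $j>d$. The forms are therefore regular on $\K[\Psi]$.
\end{proof}

Let $F(t)$ be the Hilbert series of $\K[\Psi]$. If $\dim\Psi=d$, then $h_j(\Psi)$ is the coefficient of $t^j$ in $(1-t)^{d+1}F(t)$.

\begin{cor}[Schenzel]
If $\Psi$ is Buchsbaum of dimension $d\ge0$ and $\Theta$ consists of $d+1$ generic linear forms, then
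\[
\dim(\K[\Psi]/\langle\Theta\rangle)_j=h_j(\Psi)+\binom{d+1}{j}c_j,\qquad c_j=\sum_{i=0}^{j-2}(-1)^{i+j}b_i(\Psi).
\]
\end{cor}

\begin{proof}
Let $a_{s,j}=\dim(\K[\Psi]/\langle\theta_1,\dots,\theta_s\rangle)_j$. Since $b_{j-2}(\Psi)=c_j+c_{j-1}$, equation \eqref{eq:count} gives
\[
a_{s,j}=a_{s-1,j}-a_{s-1,j-1}+\binom{s-1}{j-1}(c_j+c_{j-1}).
\]
Thus $u_{s,j}=a_{s,j}-\binom sjc_j$ satisfies $u_{s,j}=u_{s-1,j}-u_{s-1,j-1}$ and $u_{0,j}=a_{0,j}$. It follows that $\sum_ju_{s,j}t^j=(1-t)^sF(t)$.
\end{proof}

\section{Poincar\'e duality}\label{sec:PD}

\subsection{Passing to links}

Let $\Delta$ be pure of dimension $d$. A sequence $\Theta$ of $d+1$ linear forms is a \emph{linear system of parameters} (l.s.o.p.) if, for every face $\rho$, its span contains forms with arbitrarily prescribed coefficients on $\rho$. A generic sequence has this property. For a subcomplex $D$, write $A(D)=\K[D]/\langle\Theta\rangle$. We recall two standard facts.

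\begin{lem}\label{lem:cone}
\begin{enumerate}
\item $A(\Delta)$ is spanned by the monomials $x_\rho$ with $\rho\in\Delta$.
\item For $\tau\in\Delta$, there is an l.s.o.p.\ $\Theta'$ of $\lk_\tau\Delta$ such that $A(\tau\ast L)\simeq\K[L]/\langle\Theta'\rangle$ for all subcomplexes $L\subset\lk_\tau\Delta$, compatibly with restrictions. Here $\tau\ast L$ is the join of $L$ with the simplex on $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in\rho\in\Delta$, choose $\theta_{\rho,v}$ in the span of $\Theta$ with coefficient $1$ at $v$ and $0$ on the rest of $\rho$. If a monomial with support $\rho$ is divisible by $x_v^2$, replacing one factor $x_v$ by $x_v-\theta_{\rho,v}$ rewrites it in terms of monomials with larger support. This proves (1). For (2), let $\Theta'$ be a basis of the forms in the span of $\Theta$ with zero coefficients on $\tau$. The remaining forms $\theta_{\tau,v}$, $v\in\tau$, just eliminate the new variables from $\K[\tau\ast L]=\K[L][x_v\mid v\in\tau]$.
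\end{proof}

By (1), an l.s.o.p.\ of a Buchsbaum complex is regular on the stars of nonempty faces, so Theorem~\ref{thm:pou} applies to it. In position $-1$ it says
\begin{equation}\label{eq:vertices}
\dim\ker\Bigl[A(\Delta)\to\bigoplus_vA(\st_v\Delta)\Bigr]_j=\binom{d+1}{j}b_{j-1}(\Delta).
\end{equation}

\subsection{Poincar\'e duality for manifolds}

A pure $d$-complex is a \emph{homology manifold} if the link of each nonempty face $\tau$ has the $\K$-homology of $S^{d-|\tau|}$. It is a \emph{homology sphere} if this also holds for $\tau=\emptyset$.

Let $\Delta$ be a homology sphere, or a connected homology manifold that is orientable, meaning $b_d(\Delta)=1$. Each ridge then lies in exactly two facets, and any two facets are joined by a chain of adjacent ones. By Corollary~\ref{cor:reisner} and \eqref{eq:star}, $\Delta$ is Buchsbaum.

Let $J$ be the part of the kernel in \eqref{eq:vertices} of degree at most $d$. It is annihilated by every variable, by Lemma~\ref{lem:homotopy}(1), and is therefore an ideal. As in \cite{AY}, put $B(\Delta)=A(\Delta)/J$. For a homology sphere, \eqref{eq:vertices} gives $J=0$.

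\begin{thm}[Poincar\'e duality]
The algebra $B=B(\Delta)$ vanishes above degree $d+1$, has $B_{d+1}\simeq\K$, and the pairings $B_j\times B_{d+1-j}\to B_{d+1}$ are nondegenerate.
\end{thm}

\begin{proof}
We use induction on $d$, starting from $B=\K$ for $d=-1$. By Lemma~\ref{lem:cone}, $A(\Delta)$ vanishes above degree $d+1$, and each $A(\st_v\Delta)$ vanishes above degree $d$. So \eqref{eq:vertices} shows that $B_{d+1}=A(\Delta)_{d+1}$ has dimension $b_d(\Delta)=1$.

Next, $x_F\ne0$ for every facet $F$. Indeed, let $\rho\cup\{u\}$ and $\rho\cup\{w\}$ be adjacent facets. The relation $\theta_{\rho\cup\{w\},w}\,x_\rho=0$ exhibits $x_\rho x_w$ as a multiple of $x_\rho x_u$. So if one facet monomial vanished, all of them would. But they span $B_{d+1}$.

Now let $\alpha\in A(\Delta)_j\setminus J$ with $j\le d$. Then $\alpha$ is nonzero in some $A(\st_v\Delta)$. By Lemma~\ref{lem:cone}(2) and induction, applied to the homology sphere $\lk_v\Delta$, this algebra satisfies Poincar\'e duality with top degree $d$. Given a facet $G$ of the link, we can thus find $\beta\in A(\Delta)_{d-j}$ with $\alpha\beta=x_G$ in $A(\st_v\Delta)$. Multiplication by $x_v$ is a well-defined map $A(\st_v\Delta)\to A(\Delta)$, and so $\alpha\cdot x_v\beta=x_{G\cup\{v\}}\neq0$.
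\end{proof}

\section{Applications: Subdivisions and the almost-Lefschetz property}\label{sec:subdivisions}

A \emph{ball complex} $\Sigma$ is a finite family of closed balls, its \emph{cells}, which cover a polyhedron and have disjoint interiors, and whose boundaries and pairwise intersections are unions of cells. A \emph{subdivision} $\Delta$ is a triangulation in which every cell is a subcomplex. We call $\Sigma$ Cohen--Macaulay if $\Delta$ satisfies the condition of Corollary~\ref{cor:reisner} with $d=\dim\Sigma$.

The subdivision theorem of \cite{AY} is deduced there from the Hard Lefschetz theorem for spheres \cite{AHL}, which is the following statement.

\begin{quote}
\textbf{(HL)} Let $L$ be a homology sphere of dimension $n-1$ over every field. For a generic l.s.o.p.\ $\Theta$ and a generic linear form $\omega$, multiplication by $\omega^{n-2i}$ is injective on $(\K[L]/\langle\Theta\rangle)_i$ for all $i\le n/2$.
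\end{quote}

We use the same input, and only in Corollary~\ref{cor:ball}. For a published proof in characteristics $0$ and $2$, following Papadakis and Petrotou \cite{PP}, see \cite{KX}. It is given for indeterminate coefficients, and specializes to every infinite field of these characteristics. In odd characteristic we do not prove (HL), and it should be read as a hypothesis of this section; the argument of \cite{AY} needs it as well.

\begin{thm}[Subdivision theorem]\label{thm:subdivision}
Let $\Delta$ be a subdivision of a Cohen--Macaulay ball complex $\Sigma$ of dimension $d$. Assume that the boundary of every cell of dimension at least $d/2$ is an induced subcomplex of $\Delta$. Then, for generic $\Theta$ and $\omega$ and all $i\le d/2$, the maps
\[
\omega^{d-2i}\colon A(\Delta)_i\to A(\Delta)_{d-i}\qquad\text{and}\qquad A(\Delta)_i\to\bigoplus_vA(\st_v\Delta)_i
\]
are injective, where $v$ runs over the vertices interior to $d$-cells.
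\end{thm}

In particular $\omega^{d-2i-1}$ is injective on $A(\Delta)_i$ for $i<d/2$, which is the form stated in \cite{AY}. We first treat a single cell, and then compare $\K[\Delta]$ with the direct sum of the face rings of its top cells.

\subsection{Balls with induced boundary}

\begin{lem}\label{lem:ball}
Let $\sigma$ be a triangulated ball whose boundary is an induced subcomplex. For every l.s.o.p., the map $A(\sigma)\to\bigoplus_{v\notin\partial\sigma}A(\st_v\sigma)$ is injective.
\end{lem}

\begin{proof}
Let $0\ne\alpha\in A(\sigma)_j$. Choose a face $\tau$, possibly empty, that is maximal subject to $\alpha\neq0$ in $A(\st_\tau\sigma)$. Its link $L$ is Buchsbaum by Corollary~\ref{cor:reisner}. By Lemma~\ref{lem:cone}(2) and maximality, $\alpha$ gives a nonzero element of $\K[L]/\langle\Theta'\rangle$ that vanishes on all vertex stars of $L$. So $b_{j-1}(L)\ne0$ by \eqref{eq:vertices}.

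The links in $\sigma$ of boundary faces, including the empty face, are acyclic. Hence $\tau\notin\partial\sigma$. Since $\partial\sigma$ is induced, $\tau$ has an interior vertex $v$. As $\st_\tau\sigma\subset\st_v\sigma$, the element $\alpha$ is nonzero in $A(\st_v\sigma)$.
\end{proof}

\begin{cor}\label{cor:ball}
If such a ball $\sigma$ has dimension $n$, then for generic $\Theta$ and $\omega$, multiplication by $\omega^{n-2i}$ is injective on $A(\sigma)_i$ for all $i\le n/2$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:ball}, it suffices to prove this for the star of each interior vertex $v$. The star is Cohen--Macaulay, so the Hilbert function of its reduction does not depend on the l.s.o.p., and injectivity is a Zariski open condition. To see that it can be met, take $x_v$ as one parameter, and choose the other parameters and $\omega$ by applying (HL) to $\lk_v\sigma$.
\end{proof}

\subsection{Cellular modules}

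We regard the cells of $\Sigma$ as subcomplexes of $\Delta$, and add an empty cell $\{\emptyset\}$ of dimension $-1$. Every face $\tau$ of $\Delta$ lies in a unique smallest cell $c(\tau)$.

\begin{defn}
A \emph{diagram} $U$ is a functor from the poset of cells to finite-dimensional vector spaces, with maps $U_\rho\to U_\sigma$ for $\rho\subset\sigma$. Its \emph{cellular module} is
\[
M(U)=\bigoplus_{\supp a\in\Delta}U_{c(\supp a)}\,x^a,
\]
graded by $\deg x^a$. A variable $x_v$ sends the summand of $x^a$ to that of $x_vx^a$ by the map of the diagram, or to zero if the support of $x_vx^a$ is not a face.
\end{defn}

For barycentric subdivisions these are the squarefree $P$-modules of \cite{MY}. The constant diagram $\K$ gives $\K[\Delta]$. The diagram that is $\K$ on the cells contained in $\sigma$ and zero elsewhere gives $\K[\sigma]$. The functor $U\mapsto M(U)$ is exact. The Hilbert series of $M(U)$ is $\sum_{\tau\in\Delta}\dim U_{c(\tau)}\,(t/(1-t))^{|\tau|}$, so its Krull dimension is the largest value of $\dim\sigma+1$ with $U_\sigma\neq0$.

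\begin{lem}\label{lem:embed}
Let $M$ be a Cohen--Macaulay cellular module of Krull dimension $n+1\geq1$. There is an exact sequence
\[
0\to M\to N\to C\to0,
\]
where $N$ is a direct sum of face rings of $n$-cells, and $C$ is a Cohen--Macaulay cellular module of Krull dimension $n$.
\end{lem}

\begin{proof}
Write $M=M(U)$. Let $U'_\rho$ be the direct sum of the spaces $U_\sigma$ over the $n$-cells $\sigma\supset\rho$, with projections as maps. Then
\[
N=M(U')=\bigoplus_{\dim\sigma=n}U_\sigma\otimes\K[\sigma]
\]
is Cohen--Macaulay of Krull dimension $n+1$, by Corollary~\ref{cor:reisner}.

The natural map $U\to U'$ is bijective on cells of dimension at least $n$. So the kernel and the cokernel $C$ of $M\to N$ are cellular modules of Krull dimension at most $n$. A Cohen--Macaulay module has no nonzero submodule of smaller dimension \cite[Theorem~2.1.2(a)]{BH}, so the kernel is zero. Finally, the depth lemma \cite[Proposition~1.2.9]{BH} gives $\depth C\ge\min(\depth M-1,\depth N)\geq n$.
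\end{proof}

\subsection{Proof of the subdivision theorem}

We keep the hypotheses of Theorem~\ref{thm:subdivision} and prove a statement suited to induction.

\begin{prop}\label{prop:modules}
Let $M$ be a Cohen--Macaulay cellular module of Krull dimension $n+1\le d+1$, and let $i\le n-d/2$. For generic linear forms $\theta_1,\dots,\theta_{n+2}$, multiplication by $\theta_{n+2}^{\,n-2i}$ is injective on $(M/\langle\theta_1,\dots,\theta_{n+1}\rangle)_i$.
\end{prop}

\begin{proof}
We use induction on $i$. For $i<0$ the space is zero. For $i\ge0$ we have $n\ge d/2$ and $i\le n/2$, so Corollary~\ref{cor:ball} applies to every $n$-cell.

Take the sequence of Lemma~\ref{lem:embed}, and let a bar denote the quotient by $\theta_1,\dots,\theta_n$. These forms are regular on $C$, so $n$ applications of the snake lemma show that $0\to\bar M\to\bar N\to\bar C\to0$ is exact. One more application gives the exact sequence
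\begin{equation}\label{eq:snake}
\ker\bigl(\theta_{n+1}\colon\bar C_{i-1}\to\bar C_i\bigr)\to(\bar M/\theta_{n+1}\bar M)_i\to(\bar N/\theta_{n+1}\bar N)_i.
\end{equation}
The induction hypothesis applies to $C$, with $(n-1,i-1)$ in place of $(n,i)$. It says that $\theta_{n+1}^{\,n-2i+1}$ is injective on $\bar C_{i-1}$. The exponent is positive, so the left term of \eqref{eq:snake} vanishes. The middle term thus embeds in the right one, on which $\theta_{n+2}^{\,n-2i}$ is injective by Corollary~\ref{cor:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
By Corollary~\ref{cor:reisner}, we may take $M=\K[\Delta]$ and $n=d$ in Proposition~\ref{prop:modules}. This is the first claim. In this case \eqref{eq:snake} embeds $A(\Delta)_i$ in $\bigoplus_{\dim\sigma=d}A(\sigma)_i$, and Lemma~\ref{lem:ball} gives the second.
\end{proof}

\end{document}
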